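\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\kk{\mathfrak{k}}
\def\br{\mathbf{r}}
\def\tree{\mathcal{T}}

\begin{document}

\title[Gorenstein algebras of weighted trees: a short proof]{A short proof of Manon's classification of Gorenstein semigroup algebras of weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manon classified the Gorenstein algebras among the semigroup algebras of weighted trivalent trees. We give a short proof of his theorem, valid over any field. It rests on one exchange of paths in the given tree, and the only result it quotes is the Danilov--Stanley criterion for normal semigroup algebras.
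\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A positively graded Cohen--Macaulay algebra over a field $\kk$ is \emph{Gorenstein} when its canonical module is free of rank one. As in \cite{M}, we call the degree of the generator the \emph{$a$-invariant}; the convention of \cite{BH} has the opposite sign. The algebras considered here are built from a trivalent tree $\tree$ with leaves $1,\ldots,n$, where $n\geq 3$. Its inner vertices are called \emph{trinodes}, and a \emph{corner} is a pair of edges at a trinode. A \emph{weighting} is a real function $\omega$ on the edges of $\tree$, and its \emph{leaf vector} lists its values on the $n$ leaf edges. If $c=\{e,f\}$ is a corner and $g$ is the third edge at its trinode, put
$$x_c(\omega)=\tfrac12\bigl(\omega(e)+\omega(f)-\omega(g)\bigr).$$
For $d\in\Z^n$ write $|d|=d_1+\cdots+d_n$. Fix a vector $\br$ of $n$ positive integers with $|\br|$ even.

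\begin{definition}
For $d\in\Z^n$, let $S_d$ be the set of weightings with leaf vector $d$ on which every $x_c$ is a non-negative integer. The graded semigroup $S_{\tree}(\br)$ has $S_{k\br}$ as its part of degree $k\geq 0$.
\end{definition}

Every edge weight is a sum of two of the $x_c$. So the condition says that the weights $A,B,C$ at each trinode are non-negative integers which have an even sum and obey the triangle inequalities. This is the form used in \cite{M}, where it is written $\Delta_2(A,B,C)$. Let $P_{\tree}(\br)$ be the polytope of real weightings with leaf vector $\br$ and all $x_c\geq0$. Its lattice points are the elements of $S_{\br}$, and $S_{\tree}(\br)$ consists of the lattice points of the cone over it. We assume that
\begin{equation}\label{strict}
2r_i<|\br|\quad\text{for all } i.
\end{equation}
This is implicit in the statements of \cite{M}. For every other $\br$ the algebra is $\kk$ or $\kk[t]$, see example \ref{degenerate}.

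Howard, Millson, Snowden and Vakil \cite{HMSV} obtained $\C[S_{\tree}(\br)]$ as a toric degeneration of the coordinate ring $\C[M_{\br}]$ of the moduli space of $\br$-weighted points on $\mathbb{P}^1$. Manon \cite{M} noted that, by Stanley's Hilbert series criterion \cite{St}, the two rings are Gorenstein for the same $\br$, and he found these $\br$. Faust and Manon \cite{FM} later treated the analogous question for parabolic bundles in genus at least two. Like both of these papers we start from the following criterion of Danilov and Stanley \cite[Theorem 6.3.5, Corollary 6.3.8]{BH}. By an \emph{interior point} we always mean a lattice point in the relative interior.

\begin{proposition}\label{DS}
Let $S$ be the semigroup of lattice points of a pointed rational polyhedral cone. Then $\kk[S]$ is Gorenstein exactly when the set of interior points of the cone is a translate $\omega+S$.
\end{proposition}

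The three theorems below are Manon's. Let $\vec2=(2,\ldots,2)\in\Z^n$, and let $2_{\tree}$ be the constant weighting with value $2$.

\begin{theorem}\label{T1}
There is exactly one interior point in $P_{\tree}(\br)$ if and only if $R=\br-\vec2$ is non-negative and has one of two forms:
\begin{enumerate}
\item[(i)] one entry $R_i$ is the sum of all the others;
\item[(ii)] $R$ vanishes outside three indices $i,j,k$, and $\Delta_2(R_i,R_j,R_k)$ holds.
\end{enumerate}
\end{theorem}

The main theorem is phrased in the piping model of \cite{HMSV}, \cite{HMM} and \cite{M}. A \emph{graph} will be a loopless multigraph $G$ on $\{1,\ldots,n\}$. Its edges are called \emph{pipes}, $G_{ij}$ is the number of pipes $ij$, and the \emph{degree} of $G$ is its vector of vertex degrees. Graphs are added by adding multiplicities. Lay each pipe along the path of $\tree$ between its ends, and let $\omega_G(e)$ count the pipes which run through the edge $e$. Then $x_c(\omega_G)$ counts the pipes which run through both edges of $c$, so $\omega_G\in S_d$ when $G$ has degree $d$.

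Once $\tree$ is drawn in the plane, each $\omega\in S_d$ is $\omega_G$ for one non-crossing graph $G$, and Manon sets $N_{ij}(\omega)=G_{ij}$. Planarity will not matter to us, because the weighting in the next statement turns out to come from only one graph, crossing or not.

\begin{theorem}\label{main}
The algebra $\kk[S_{\tree}(\br)]$ is Gorenstein if and only if, for some integer $a\geq1$,
\begin{enumerate}
\item $a\br$ satisfies the condition of theorem \ref{T1}, and
\item for the interior point $\omega_{\br}(\tree)$ of $P_{\tree}(a\br)$, each $N_{ij}(\omega_{\br}(\tree)-2_{\tree})$ is either zero or at least $n-4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ainv}
If $\kk[S_{\tree}(\br)]$ is Gorenstein, its $a$-invariant divides $2(n-2)$.
\end{theorem}

The only earlier proof of theorem \ref{main} that we know is the one in \cite{M}. It locates the interior points by deforming Euclidean polygons. To test divisibility it moves to a second tree, in which two chosen leaves share a trinode, and this step needs the degeneration of $\C[M_{\br}]$ and the Hilbert series criterion. It then builds obstructing graphs by hand, separately for the forms (i) and (ii).

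Our proof needs none of these steps. We keep from \cite{M} the shift by $2_{\tree}$, a degree count of the kind in \eqref{count}, and the exchange of two disjoint pipes, which is used there to reach the forms (i) and (ii). The new point is to make the exchange at a weighting that minimizes a suitable linear function. This gives proposition \ref{key}, which contains both conditions of theorem \ref{main}: its case $d=0$ is condition (1), and its case $d=k\br$ is condition (2). The three theorems are proved in sections \ref{sT1}, \ref{smain} and \ref{sainv}.

\section{Proof of theorem \ref{T1}.}\label{sT1}

We first prove two standard facts. The first underlies the piping model, and the second can be found in \cite{H}.

\begin{proposition}\label{graphs}
\begin{enumerate}
\item Every $\omega\in S_d$ is $\omega_G$ for some graph $G$ of degree $d$.
\item If $|d|$ is even and $0\leq 2d_i\leq|d|$ for all $i$, then some graph has degree $d$.
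\end{enumerate}
\end{proposition}

\begin{proof}
(1) Draw $x_c(\omega)$ arcs through each corner $c$. An edge $e$ receives $\omega(e)$ arcs from each trinode on it, so on every inner edge we can match the arcs from the two sides. The resulting strands never turn back. As $\tree$ is a tree, they are paths between distinct leaves, and we take them as the pipes of $G$.

(2) Write in a row $d_1$ copies of $1$, then $d_2$ copies of $2$, and so on. For $1\leq t\leq|d|/2$ join the symbols in positions $t$ and $t+|d|/2$. They differ, since no block is longer than $|d|/2$.
\end{proof}

In particular $S_0=\{0\}$, and $S_{k\br}\neq\emptyset$ for all $k\geq0$. The next statement comes from \cite{M}. We prove it by exhibiting one point where all the inequalities are strict, as is done for related polytopes in \cite{FM}.

\begin{proposition}\label{interior}
The interior points of degree $k$ in the cone over $P_{\tree}(\br)$ form the set $2_{\tree}+S_{k\br-\vec2}$.
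\end{proposition}

\begin{proof}
Since $x_c(2_{\tree})=1$, this set consists of the elements of $S_{k\br}$ on which all $x_c$ are positive. It is non-empty for large $k$, by \eqref{strict} and proposition \ref{graphs}(2). The cone is cut out by the inequalities $x_c\geq0$ in the space of weightings with leaf vector proportional to $\br$. As these can all be strict at once, its interior is the locus where they are all strict.
\end{proof}

For $i\neq j$ define the linear function
$$\ell_{ij}(d)=d_i+d_j-\tfrac12|d|.$$
A pipe with two, one or no ends in $\{i,j\}$ contributes $1$, $0$ or $-1$ to it. Hence every graph $G$ of degree $d$ satisfies
\begin{equation}\label{count}
\ell_{ij}(d)=G_{ij}-\#\{\text{pipes of $G$ disjoint from } ij\}.
\end{equation}
Call a graph \emph{intersecting} if any two of its pipes have a common end.

\begin{proposition}\label{key}
Let $G$ be a graph of degree $R$, and suppose $S_d\neq\emptyset$. The following are equivalent.
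\begin{enumerate}
\item[(a)] $G$ is intersecting, and $\ell_{ij}(d)\geq0$ for every pipe $ij$ of $G$.
\item[(b)] Every graph of degree $R+d$ contains $G$.
\item[(c)] $S_{R+d}=\omega_G+S_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). If $K$ has degree $R+d$ and $ij$ is a pipe of $G$, then \eqref{count} gives
$$K_{ij}\geq\ell_{ij}(R+d)\geq\ell_{ij}(R)=G_{ij},$$
which is (b). By proposition \ref{graphs}(1), (b) implies (c).

Assume (c), and fix a pipe $ij$ of $G$. Let $\tau_1,\ldots,\tau_s$ be the successive trinodes on the path from $i$ to $j$, and let $c_t$ be the corner which this path uses at $\tau_t$. Choose an element of the non-empty set $S_{R+d}$ that minimizes
$$\phi=x_{c_1}+\cdots+x_{c_s}.$$
By (c) and proposition \ref{graphs}(1), it equals $\omega_{G+H}$ for a graph $H$ of degree $d$.

Suppose that $G+H$ has a pipe $uv$ disjoint from $ij$. The leaves $u$ and $v$ branch off the path at trinodes $\tau_p$ and $\tau_q$, and we name them so that $p\leq q$. Replace one copy each of $ij$ and $uv$ by $iu$ and $vj$. The degree does not change. The two old pipes contributed at least $s$ to $\phi$, while the new ones contribute $(p-1)+(s-q)<s$. This contradicts minimality.

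So no pipe of $G$ or of $H$ is disjoint from $ij$. As $ij$ was any pipe of $G$, the graph $G$ is intersecting, and \eqref{count} gives $\ell_{ij}(d)=H_{ij}\geq0$.
\end{proof}

\begin{corollary}\label{forms}
The degrees of intersecting graphs are the non-negative integer vectors of the forms \textup{(i)} and \textup{(ii)}. An intersecting graph is the only graph of its degree.
\end{corollary}

\begin{proof}
An intersecting graph whose pipes do not all share one end contains pipes $ij$, $ik$, $jk$, and a pipe meeting all three has both ends in $\{i,j,k\}$. So the intersecting graphs are the stars and the graphs supported on three vertices. Stars with center $i$ correspond to the form (i) by $G_{ij}=R_j$. Graphs on $\{i,j,k\}$ correspond to the form (ii) by $G_{ij}=\frac12(R_i+R_j-R_k)$ and its permutations. The last claim is (a)$\Rightarrow$(b) with $d=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
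By propositions \ref{interior} and \ref{graphs}(1), $P_{\tree}(\br)$ has exactly one interior point if and only if $S_R=\{\omega_G\}$ for some graph $G$ of degree $R$. By proposition \ref{key} with $d=0$, this equality says that $G$ is intersecting. Now apply corollary \ref{forms}.
\end{proof}

\section{Proof of theorem \ref{main}.}\label{smain}

If $n=3$, then $P_{\tree}(\br)$ is one lattice point and the algebra is $\kk[t]$. Condition (1) holds with $a=1$ by theorem \ref{T1}, and condition (2) is vacuous. So let $n\geq4$.

If the algebra is Gorenstein, the point $\omega$ of proposition \ref{DS} is the only interior point of its degree $a$, and theorem \ref{T1} applied to $a\br$ gives (1). It remains to show that, whenever (1) holds for some $a$, the Gorenstein property is equivalent to (2). Put $R=a\br-\vec2$. By corollary \ref{forms} there is just one graph $G$ of degree $R$, and it is intersecting. Therefore
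$$\omega_{\br}(\tree)=2_{\tree}+\omega_G,\qquad N_{ij}(\omega_{\br}(\tree)-2_{\tree})=G_{ij}.$$

No interior point has degree $b<a$. Otherwise, by propositions \ref{interior} and \ref{graphs}, there are graphs $K$ and $H$ of degrees $b\br-\vec2$ and $(a-b)\br$. Their sum has degree $R$, so it is $G$, and $H$ is intersecting. But $(a-b)\br$ is not of the form (i), by \eqref{strict}, nor of the form (ii), since it has $n\geq4$ positive entries.

Thus $\omega_{\br}(\tree)$ is the unique interior point of least degree. By propositions \ref{DS} and \ref{interior}, the algebra is Gorenstein if and only if
$$S_{R+k\br}=\omega_G+S_{k\br}\quad\text{for all }k\geq0.$$
By proposition \ref{key}, this holds if and only if $\ell_{ij}(\br)\geq0$ for every pipe $ij$ of $G$. For such a pipe, \eqref{count} gives
$$a\,\ell_{ij}(\br)=\ell_{ij}(R)+\ell_{ij}(\vec2)=G_{ij}-(n-4).$$
So the algebra is Gorenstein if and only if every non-zero $G_{ij}$ is at least $n-4$, which is (2). \qed

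\section{The $a$-invariant}\label{sainv}

\begin{proof}[Proof of theorem \ref{ainv}]
For $n=3$ the $a$-invariant is $1$. For $n\geq4$ it is the degree $a$ of $\omega_{\br}(\tree)$, because the interior points span the canonical module \cite[Theorem 6.3.5]{BH}. If $R=a\br-\vec2$ has the form (i), then $|R|=2R_i$, which reads $a(|\br|-2r_i)=2(n-2)$. If it has the form (ii), then some $R_m$ is zero, so $ar_m=2$.
\end{proof}

\begin{example}
Let $n\geq4$ and $r_n=r_1+\cdots+r_{n-1}-2$. For $a=n-2$ the vector $R$ has the form (i), and $G$ is the star with $G_{jn}=(n-2)r_j-2\geq n-4$. All these algebras are Gorenstein with $a$-invariant $n-2$. The weights $(1,1,2,4,6)$ considered in \cite{M} belong to this family.
\end{example}

\begin{example}
For $\br=(3,3,2,\ldots,2)$ condition (1) holds with $a=1$, and $G$ is the single pipe $12$. The polytope has one interior point for every $n$, but the algebra is Gorenstein only for $n\leq5$.
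\end{example}

\begin{example}\label{degenerate}
Proposition \ref{graphs}(1) also settles the weights excluded by \eqref{strict}. If $2r_i>|\br|$, no graph has degree $k\br$ with $k>0$, and the algebra is $\kk$. If $2r_i=|\br|$, the only graph of degree $k\br$ is a star with center $i$, and the algebra is $\kk[t]$. Both are Gorenstein. Yet condition (1) fails for every $a$, because $R=a\br-\vec2$ has $2R_i-|R|\geq2(n-2)>0$. So \eqref{strict} cannot be dropped from theorem \ref{main}.
\end{example}

\begin{thebibliography}{HMSV}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[FM]{FM} T. Faust and C. Manon, \emph{The Gorenstein property for projective coordinate rings of the moduli of parabolic $\mathrm{SL}_2$-principal bundles on a smooth curve}, Electron. J. Combin. 26 (2019), no. 4, P4.25.

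\bibitem[H]{H} S. L. Hakimi, \emph{On realizability of a set of integers as degrees of the vertices of a linear graph. I}, J. Soc. Indust. Appl. Math. 10 (1962), 496--506.

\bibitem[HMM]{HMM} B. Howard, C. Manon and J. Millson, \emph{The toric geometry of triangulated polygons in Euclidean space}, Canad. J. Math. 63 (2011), 878--937.

\bibitem[HMSV]{HMSV} B. Howard, J. Millson, A. Snowden and R. Vakil, \emph{The projective invariants of ordered points on the line}, arXiv:math/0505096.

\bibitem[M]{M} C. Manon, \emph{Gorenstein semigroup algebras of weighted trees and ordered points on the projective line}, J. Algebra 354 (2012), 110--120; arXiv:0810.1353.

\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\end{thebibliography}

\end{document}
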